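\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{\bf Rate of Convergence to Complete Calabi--Yau Metrics\\ for the K\"ahler--Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Cao's convergence theorem for the K\"ahler--Ricci flow is extended to all complete Calabi--Yau manifolds of bounded curvature. The Ricci-flat metric attracts large perturbations whose potentials are uniformly sublinear, or subquadratic when the volume growth is Euclidean. The rate of convergence is a power of time determined by the growth of the potential, and the exponents are optimal.
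\end{abstract}

\section{Introduction}

This paper concerns the large time behaviour of the K\"ahler--Ricci flow
\begin{equation}\label{krf}
\partial_t\om(t)=-\Ric(\om(t)),\qquad \om(0)=\om_0,
\end{equation}
on a connected noncompact complex manifold $M$ of dimension $n\ge2$. Throughout, $M$ carries a Calabi--Yau metric $\om$, by which we mean a complete Ricci-flat K\"ahler metric of bounded curvature. The initial metric is smooth, and
\begin{equation}\label{data}
\om_0=\om+\ddb\vp_0\ \text{ has bounded curvature},\qquad C^{-1}\om\le\om_0\le C\om .
\end{equation}
By \cite{Shi,CZ}, problem (\ref{krf}) has a unique maximal complete solution whose curvature is bounded on compact time intervals. We ask whether it is global, whether it tends to $\om$, and how fast.

On a compact manifold the answer is classical. Cao \cite{Cao} proved that the flow starting from any metric in the class of $\om$ converges to $\om$, the metric found by Yau \cite{Yau}. On noncompact manifolds the elliptic theory has produced Calabi--Yau metrics with many kinds of ends. Among them are the collapsed metrics of Tian and Yau \cite{TY} and Hein \cite{Hein}, the asymptotically conical metrics of \cite{CH}, and metrics on $\C^n$ with singular tangent cones at infinity \cite{CR,Li,Sz}.

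The parabolic theory is much less complete. The closest earlier result is due to Chau and Tam \cite{CT}. They obtain convergence on compact sets if $n\ge3$, the Euclidean Sobolev inequality holds, and $\om_0$ has a Ricci potential that decays faster than $r^{-2}$. This excludes collapsed ends and slowly decaying perturbations. For small perturbations, not necessarily K\"ahler, stability is known for Euclidean space \cite{SSS,KL} and for certain Ricci-flat ALE spaces \cite{DK,KP}. Convergence to the Taub--NUT metric was proved in \cite{DG} under a symmetry assumption.

Our aim is a version of Cao's theorem that needs no smallness, no symmetry and no model for the end of $M$. We scale the Riemannian metric $g$ of $\om$ so that its Laplacian is $\Delta=\tr_\om\ddb$. We write $d$ for its distance, $r=d(o,\cdot)$ for a fixed point $o$, and $P_t=e^{t\Delta}$. The supremum norm on $M$ is $\|\cdot\|$, and $C^k$ norms are taken on all of $M$ with respect to $g$. The volume growth is \emph{Euclidean} if $\Vol B(o,\rho)\ge c\rho^{2n}$ for all $\rho>0$.

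\begin{theo}\label{main}
Assume \eqref{data}.
\begin{itemize}
\item[\rm(i)] Suppose that for every $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{sub}
|\vp_0(x)-\vp_0(y)|\le\eps\, d(x,y)+C_\eps,\qquad x,y\in M.
\end{equation}
Then the solution of \eqref{krf} is global and $\|\om(t)-\om\|_{C^k}\to0$ for all $k$. If
\begin{equation}\label{hol}
|\vp_0(x)-\vp_0(y)|\le C(1+d(x,y))^\beta,\qquad x,y\in M,
\end{equation}
with $0\le\beta<1$, then
\begin{equation}\label{rate1}
\|\om(t)-\om\|_{C^k}\le C_k\,t^{-(1-\beta)/2},\qquad t\ge1.
\end{equation}
\item[\rm(ii)] Suppose that the volume growth is Euclidean, that $0\le\beta<2$, and that
\begin{equation}\label{quad}
|\vp_0|\le C(1+r)^\beta,\qquad \|P_t\vp_0-\vp_0\|\le Ct^{\beta/2}\quad\text{for }t\ge1.
\end{equation}
Then the solution is global, and for all $k$ and $\eps>0$,
\begin{equation}\label{rate2}
\|\om(t)-\om\|_{C^k}\le C_{k,\eps}\,t^{-(2-\beta)/2+\eps},\qquad t\ge1.
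\end{equation}
\end{itemize}
\end{theo}

\noindent{\bf Remarks.} (1) Every bounded potential satisfies (\ref{hol}) and (\ref{quad}) with $\beta=0$, even if $\om_0-\om$ does not decay. So whenever a Calabi--Yau metric is obtained from a reference metric of bounded curvature by adding $\ddb$ of a function with bounded $C^4$ norm, and the two are uniformly equivalent, the flow carries the reference metric to it. This is the situation in \cite{TY,Hein}.

\noindent(2) For Euclidean volume growth and $0<\beta<2$, condition (\ref{quad}) follows from
\begin{equation}\label{tail}
|\vp_0|\le C(1+r)^\beta,\qquad |\tr_\om(\om_0-\om)|\le C(1+r)^{\beta-2}.
\end{equation}
Indeed, $P_t\vp_0-\vp_0=\int_0^tP_s\Delta\vp_0\,ds$, and $\|P_s(1+r)^{\beta-2}\|\le Cs^{\beta/2-1}$ by (\ref{gauss}) below.

\noindent(3) Part (ii) rests on the linear estimate $\|\ddb P_tu\|\le C_\eps t^{-1+\eps}\|u\|$ for large $t$, proved in Lemma~\ref{linear}. It is a quantitative parabolic form of the theorem that subquadratic harmonic functions are pluriharmonic. That theorem is due to Conlon and Hein \cite{CH} for conical ends, and to Chiu \cite{Chiu} for Euclidean volume growth. We take from these papers the idea of studying the $1$-form $Jdu$ modulo exact forms. In place of their analysis on cones we use Ni's entropy \cite{Ni}.

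\medskip
For conical ends, the result can be stated without reference to $\om$.

\begin{cor}\label{cor}
Let $(M,\om_0)$ be an asymptotically conical K\"ahler manifold in the sense of \cite{CH}. Suppose that $\Ric(\om_0)=\ddb F$, where $|\nabla^kF|=O(r^{-a-k})$ for all $k$ and some $a\in(0,2)$. Then the solution of \eqref{krf} is global. It converges in every $C^k(M)$ to a Calabi--Yau metric, at the rate $O(t^{-a/2+\eps})$ for each $\eps>0$.
\end{cor}

The bound $\beta<2$ in (ii) is necessary, since $\vp_0=|z|^2$ gives a stationary solution on $\C^n$. The next theorem shows that the other exponents in Theorem~\ref{main} cannot be improved either.

\begin{theo}\label{opt}
\begin{itemize}
\item[\rm(i)] Let the volume growth be Euclidean and $0<\beta<2$. Assume \eqref{data} and \eqref{quad}. If one of the functions $\pm\tr_\om(\om_0-\om)$ is at least $c\,r^{\beta-2}$ outside a compact set, with $c>0$, then there is $c'>0$ such that
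\begin{equation}\label{low}
|\om(t)-\om|(o)\ge c'\,t^{-(2-\beta)/2}\qquad\text{for large }t.
\end{equation}
On every such $M$ there are data satisfying \eqref{data} and \eqref{quad} for which \eqref{low} holds.
\item[\rm(ii)] Let $\om$ be the Taub--NUT metric. For each $\beta\in(0,1)$ there are data satisfying \eqref{data} and \eqref{hol} such that $\|\om(t)-\om\|\ge c\,t^{-(1-\beta)/2}$ for large $t$, with $c>0$. There are also Lipschitz potentials, with arbitrarily small Lipschitz constant, for which $\om(t)$ does not converge to $\om$ even pointwise.
\end{itemize}
\end{theo}

Section~2 collects the tools and shows that bounded changes of the potential are harmless. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~3, and Theorem~\ref{opt} in Section~4. Section~5 lists what remains open.

\section{Preliminaries}

Let $p_t$ be the heat kernel of $g$, and put $V=\Vol B(x,\sqrt t)$ and $d=d(x,y)$. Since $\Ric\ge0$, the estimates of Li and Yau \cite{LY} give
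\begin{equation}\label{gauss}
\frac{e^{-d^2/3t}}{CV}\le p_t(x,y)\le\frac{Ce^{-d^2/5t}}{V},\qquad |\nabla p_t|\le Ct^{-1/2}p_{2t},
\end{equation}
with the gradient taken in either variable. They also give
\begin{equation}\label{harn}
P_su(y)\le(t/s)^n\,e^{d^2/4(t-s)}\,P_tu(x),\qquad u\ge0,\quad 0<s<t.
\end{equation}
We further use the inequalities (see \cite{BGL})
\begin{gather}
|\nabla P_tu|\le P_t|\nabla u|,\qquad 2t|\nabla P_tu|^2\le P_t(u^2)-(P_tu)^2\le2tP_t|\nabla u|^2,\label{poin}\\
P_t(u^2\log u^2)-P_t(u^2)\log P_t(u^2)\le4tP_t|\nabla u|^2.\label{lsi}
\end{gather}

\begin{lem}\label{dyadic}
Let $q\ge0$ be bounded on $M\times[s,t]$ and $v=\int_s^tP_{t-\sigma}q(\sigma)\,d\sigma$. Then
\[
\int_s^t(t-\sigma)^{-1/2}P_{2(t-\sigma)}q(\sigma)\,d\sigma\le C\big(\|v\|+\sup q\big),
\]
where $C$ depends only on $n$.
\end{lem}

\begin{proof}
The part with $t-\sigma\le1$ is at most $2\sup q$. If $2^j\le t-\sigma<2^{j+1}$, then (\ref{harn}) gives $P_{2(t-\sigma)}q\le CP_{2^{j+1}}P_{t-\sigma}q$. This range therefore contributes at most $C2^{-j/2}\|v\|$. Sum over $j\ge0$.
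\end{proof}

Because $\Ric(\om)=0$, the solution of (\ref{krf}) has the form $\om(t)=\om+\eta(t)$, where $\eta=\ddb\vp$ and
\begin{equation}\label{ma}
\vp_t=\log\frac{(\om+\ddb\vp)^n}{\om^n}=\Delta\vp-q,\qquad\vp(0)=\vp_0.
\end{equation}
Here $q=\sum_j(\lambda_j-\log(1+\lambda_j))\ge0$, and $\lambda_j$ are the eigenvalues of $\eta$. By a solution of (\ref{ma}) we always mean the potential of such a flow.

Write $\Delta_t=\tr_{\om(t)}\ddb$. On compact time intervals $\om(t)$ has bounded curvature and is uniformly equivalent to $\om$. Hence the maximum principle for $\partial_t-\Delta_t$ applies to bounded functions. Applied to $\vp_t$, and to the scalar curvature $-\vp_{tt}$, it gives
\begin{equation}\label{time}
\|\vp_t(t)\|\le\|\vp_t(0)\|,\qquad \vp_{tt}\le n/t.
\end{equation}
All our potentials grow at most polynomially, so
\begin{equation}\label{duh}
\vp(t)=P_{t-s}\vp(s)-\int_s^tP_{t-\sigma}q(\sigma)\,d\sigma.
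\end{equation}

All derivatives of the curvature of $g$ are bounded, since $g$ is Einstein. Thus each point is the centre of a local biholomorphism from a fixed ball of $\C^n$, in which $\om$ is uniformly equivalent to the Euclidean metric and bounded in every $C^k$ \cite{TY}. Local estimates are applied in these charts, so no bound on the injectivity radius is needed.

\begin{lem}\label{reg}
\begin{itemize}
\item[\rm(i)] Suppose that
\begin{equation}\label{equiv}
K^{-1}\om\le\om(\sigma)\le K\om
\end{equation}
for $\sigma\in[t-1,t]$. Then, with $C=C(k,K,\om)$,
\[
\|\eta(t)\|_{C^k}\le C\sup_{[t-1,t]}\|\eta\|,\qquad \|\nabla\vp(t)\|_{C^k}\le C\sup_{[t-1,t]}\|\nabla\vp\|.
\]
A solution that satisfies \eqref{equiv} on its maximal interval is global.
\item[\rm(ii)] If $\|\ddb\vp_0\|_{C^6}\le\eps$ and $\eps$ is small, then the solution exists on $[0,1]$, and $\|\vp(t)-\vp_0\|_{C^6}\le C\eps$ there.
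\end{itemize}
\end{lem}

\begin{proof}
By the interior estimates of \cite{SW}, (\ref{equiv}) bounds all derivatives of $\om(\sigma)$ away from the initial time. In particular the curvature stays bounded, which proves the last claim of (i).

We have $\vp_t=a^{i\bar j}\vp_{i\bar j}$ with $a=\int_0^1(\om+s\eta)^{-1}ds$, and all derivatives of $a$ are bounded on $[t-\frac12,t]$. Differentiate this equation in a chart. The first derivatives of $\vp$ solve a homogeneous linear parabolic system with principal part $\partial_t-a^{i\bar j}\partial_i\partial_{\bar j}$. So do the functions $\vp_{k\bar l}$. Interior Schauder estimates now give (i).

For (ii), apply the implicit function theorem in uniform parabolic H\"older spaces to the equation for $\vp-\vp_0$, with $\ddb\vp_0$ as a parameter. Its linearization at zero is the heat equation.
\end{proof}

The next lemma reduces large data to small data.

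\begin{lem}\label{bounded}
Let $\psi$ be a global solution of the equation in \eqref{ma} with $\frac12\om\le\om+\ddb\psi\le2\om$. Suppose that $\|\psi(t)-\psi(0)\|\le Ct^b$ for $t\ge1$, where $0\le b<1$. Let $\vp_0$ satisfy \eqref{data}, with $\vp_0-\psi(0)$ bounded.

Then $\vp$ is global and satisfies \eqref{equiv} for all times, with some $K$. Moreover $w=\vp-\psi$ is bounded on $M\times[0,\infty)$, and for some $\theta>0$,
\[
\|\nabla w(t)\|+\|\nabla^2w(t)\|\le Ct^{-\theta},\qquad t\ge1.
\]
\end{lem}

\begin{proof}
Put $\tilde\om=\om+\ddb\psi$. Concavity of $\log\det$ gives $\Delta_tw\le w_t\le\tr_{\tilde\om}\ddb w$. Hence $\|w(t)\|\le\|w(0)\|$.

The second order inequality of Yau and Cao \cite{Yau,Cao} reads
\[
(\partial_t-\Delta_t)\log\tr_\om\om(t)\le C_0\tr_{\om(t)}\om,
\]
where $C_0$ depends on the curvature bound of $\om$. By (\ref{time}),
\[
(\partial_t-\Delta_t)w=w_t-n+\tr_{\om(t)}\tilde\om\ge\tfrac12\tr_{\om(t)}\om-C.
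\]
Thus $Y=\log\tr_\om\om(t)-(2C_0+2)w$ satisfies $(\partial_t-\Delta_t)Y\le C-\tr_{\om(t)}\om$.

The volume forms are comparable by (\ref{time}), so $\tr_\om\om(t)\le C(\tr_{\om(t)}\om)^{n-1}$. Hence $Y$ is a subsolution wherever it exceeds a fixed constant, and it is bounded above uniformly in time. This proves (\ref{equiv}), and $\vp$ is global by Lemma~\ref{reg}.

We now have $\|\vp(t)-\vp_0\|\le Ct^b$ for $t\ge1$. By (\ref{time}), for $|h|\le t/2$,
\[
-Ct^b\le\vp(t+h)-\vp(t)\le h\vp_t(t)+Ch^2/t.
\]
Taking $h=\pm\frac12t^{(1+b)/2}$ gives $\|\vp_t\|\le Ct^{-(1-b)/2}$. The same holds for $\psi$.

At each fixed time,
\[
\ddb w\wedge\sum_{j=0}^{n-1}\om(t)^j\wedge\tilde\om^{\,n-1-j}=(e^{\vp_t}-e^{\psi_t})\,\om^n.
\]
The sum is a closed form comparable to $\om^{n-1}$. So this is a uniformly elliptic equation in divergence form, with right-hand side $O(t^{-(1-b)/2})$. On a complete noncompact manifold with $\Ric\ge0$, the De Giorgi--Nash--Moser estimates hold on all balls with uniform constants \cite{SC}. They give $\mu>0$ such that
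\[
\osc_{B(x,1)}w(t)\le C\big(R^{-\mu}+R^2t^{-(1-b)/2}\big),\qquad x\in M,\quad R\ge2.
\]
Choose $R=2t^{(1-b)/8}$. By Lemma~\ref{reg}, $\Delta w$ is bounded in $C^2$, so $w$ is bounded in $C^3$. Interpolation finishes the proof.
\end{proof}

\section{Upper bounds for the rate}

In both parts of Theorem~\ref{main} we proceed in three steps. First we solve the flow with the smoothed potential $P_T\vp_0$, which gives a small perturbation when $T$ is large. Lemma~\ref{bounded} then yields convergence for $\vp_0$ itself. Finally (\ref{duh}) improves the rate.

\subsection{Arbitrary volume growth}

Here a pointwise bound for $q$ is too weak, because $\|\eta(t)\|^2$ need not be integrable in time. Bochner's formula supplies an averaged bound instead.

\begin{lem}\label{bochner}
For every $K$ there are $a_0>0$ and $C$ with the following property. Let $1\le s\le t$, and suppose that \eqref{equiv} and $\|\nabla\vp\|\le a\le a_0$ hold on $[s-1,t]$. Then $v=P_{t-s}\vp(s)-\vp(t)$ satisfies
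\[
\|v\|+\|\nabla v\|\le Ca^2.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{reg}, $\|\nabla\vp\|_{C^3}\le Ca$ on $[s,t]$. Also $q\le C|\nabla^2\vp|^2\le Ca^2$ there. By (\ref{duh}), $v=\int_s^tP_{t-\sigma}q\,d\sigma$, which is bounded. Since $\Ric=0$,
\[
(\partial_t-\Delta)|\nabla\vp|^2=-2|\nabla^2\vp|^2-2\dv(q\nabla\vp)+2q\Delta\vp.
\]
By (\ref{gauss}), $|P_\sigma\dv X|\le C\sigma^{-1/2}P_{2\sigma}|X|$. Duhamel's formula for $|\nabla\vp|^2$ and Lemma~\ref{dyadic} therefore give
\[
0\le v\le C\int_s^tP_{t-\sigma}|\nabla^2\vp|^2\,d\sigma\le Ca^2+Ca\big(\|v\|+a^2\big).
\]
For small $a_0$ this implies $\|v\|\le Ca^2$. A second use of (\ref{gauss}) and Lemma~\ref{dyadic} gives $\|\nabla v\|\le C(\|v\|+a^2)$.
\end{proof}

The constant does not depend on $t-s$. This leads to stability for small Lipschitz potentials.

\begin{lem}\label{small1}
If $\|\nabla\psi_0\|_{C^7}\le\eps$ and $\eps$ is small, then the solution $\psi$ with initial value $\psi_0$ is global, and
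\[
\|\nabla\psi(t)\|_{C^3}\le C\eps\quad(t\ge0),\qquad \|\psi(t)-P_{t-1}\psi(1)\|\le C\eps^2\quad(t\ge1).
\]
\end{lem}

\begin{proof}
Lemma~\ref{reg}~(ii) gives $\|\nabla\psi\|_{C^3}\le C_1\eps$ on $[0,1]$. Consider the largest interval $[0,t_*)$ on which $\|\nabla\psi\|\le2C_1\eps$ and (\ref{equiv}) holds with $K=2$. For $1\le t<t_*$, Lemmas~\ref{reg} and~\ref{bochner} and (\ref{poin}) give
\[
\|\nabla\psi(t)\|_{C^3}\le C\eps,\qquad\|\nabla\psi(t)\|\le C_1\eps+C\eps^2.
\]
For small $\eps$ both conditions are strictly improved, so $t_*=\infty$. The last estimate is contained in Lemma~\ref{bochner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm(i)}]
By (\ref{gauss}),
\[
|\nabla P_t\vp_0|(x)\le Ct^{-1/2}\int_Mp_{2t}(x,y)\,|\vp_0(y)-\vp_0(x)|\,dy.
\]
Under (\ref{sub}), this and interior estimates show that $\|\nabla P_t\vp_0\|_{C^k}\to0$. We also have $\|P_t\vp_0-\vp_0\|\le C(1+\sqrt t)$.

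Given a small $\eps>0$, choose $T$ so that Lemma~\ref{small1} applies to $\psi_0=P_T\vp_0$. Then $\psi(t)-P_t\vp_0$ is bounded, and Lemma~\ref{bounded} applies with $b=1/2$. Hence $\vp$ is global and satisfies (\ref{equiv}), and
\begin{equation}\label{close}
\|\vp(t)-P_t\vp_0\|\le C,\qquad t\ge0.
\end{equation}
Moreover $A(t)=\|\nabla\vp(t)\|$ satisfies $\limsup_{t\to\infty}A(t)\le C\eps$, with the constant of Lemma~\ref{small1}. As $\eps$ is arbitrary, $A(t)\to0$. Lemma~\ref{reg} now gives convergence in $C^k$.

Under (\ref{hol}) we have $\|\nabla P_t\vp_0\|_{C^k}\le C_kt^{-\kappa}$ for $t\ge1$, where $\kappa=(1-\beta)/2$. For large $t$, apply Lemma~\ref{bochner} with $s=t/2$. Together with (\ref{close}) and (\ref{poin}), it gives
\begin{equation}\label{exp1}
\|\nabla(\vp(t)-P_t\vp_0)\|\le Ct^{-1/2}+C\sup_{[t/3,t]}A^2.
\end{equation}
Let $m(t)=\sup_{t_0\le s\le t}s^\kappa A(s)$ with $t_0$ large. Since $A\to0$, (\ref{exp1}) implies $t^\kappa A(t)\le C+\frac12m(t)$ for $t\ge3t_0$. So $m$ is bounded, and (\ref{rate1}) follows from Lemma~\ref{reg}.
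\end{proof}

\subsection{Euclidean volume growth}

In this subsection the volume growth is Euclidean. By the Bishop--Gromov inequality, $\Vol B(x,\rho)$ is then comparable to $\rho^{2n}$, uniformly in $x$ and $\rho$. Fix $x\in M$ and write
\[
d\nu_\tau=p_\tau(x,y)\,dy=(4\pi\tau)^{-n}e^{-f}dy,\qquad E_\tau=\nabla^2f-\frac g{2\tau}.
\]
Ni \cite{Ni} proved that $W(\tau)=\int(\tau|\nabla f|^2+f-2n)\,d\nu_\tau$ is nonpositive and that, when $\Ric=0$,
\[
W'(\tau)=-2\tau\int|E_\tau|^2d\nu_\tau.
\]
By (\ref{gauss}) we have $f\ge-C$, so $W\ge-C$. Consequently
\begin{equation}\label{entropy}
\int_0^\infty\Big(\tau^2\int|E_\tau|^2d\nu_\tau\Big)\frac{d\tau}\tau\le C,
\end{equation}
with $C$ independent of $x$.

At the scales where the integrand is small, $1$-forms satisfy a Poincar\'e inequality with almost the Euclidean constant.

\begin{lem}\label{forms}
For every $\eps>0$ there is $\theta>0$, independent of $x$ and $\tau$, such that if $\tau^2\int|E_\tau|^2d\nu_\tau\le\theta$, then every smooth $1$-form $\alpha$ satisfies
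\[
\inf_{h\in C_c^\infty(M)}\int|\alpha-dh|^2d\nu_\tau\le(2+\eps)\,\tau\int|\nabla\alpha|^2d\nu_\tau+\eps\int|\alpha|^2d\nu_\tau.
\]
\end{lem}

\begin{proof}
The proof uses only $\Ric=0$ and the volume bounds, so we may rescale to $\tau=1$. Integrals are taken against $\nu=\nu_1$ unless stated otherwise. Put $E=E_1$, $B_R=B(x,R)$ and $Q(u)=\int(|u|^2+|\nabla u|^2)$. We may assume that $Q(\alpha)=1$. Let $R$ be large.

\emph{Step 1. Tails.} Apply the inequality
\[
\int u^2\phi\le\int u^2\log\frac{u^2}{\int u^2}+\Big(\int u^2\Big)\log\int e^\phi
\]
with $\phi=\mathbf 1_D\log(1/\nu(D))$. By (\ref{lsi}), for every measurable set $D$,
\begin{equation}\label{set}
\int_Du^2\le\frac{C\,Q(u)}{\log(1/\nu(D))}.
\end{equation}
With (\ref{gauss}) this gives $\int_{M\setminus B_{R/2}}|\alpha|^2\le CR^{-2}$.

Project $\alpha$ onto the closure of $dC_c^\infty$ in $L^2(\nu)$. By (\ref{poin}), the projection is $dh$, where $\int h^2\le2\int|dh|^2\le2$. The remainder $\xi=\alpha-dh$ satisfies
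\[
\int|\xi|^2\le1,\qquad \dv\xi=\langle\nabla f,\xi\rangle,
\]
and it is smooth by elliptic regularity.

Let $\zeta$ be a cut-off with $\zeta=0$ on $B_{R/2}$, $\zeta=1$ outside $B_R$ and $|\nabla\zeta|\le4/R$. Since $M$ is complete, $\xi$ is orthogonal to $d(\zeta^2h)$. Hence
\[
\int\zeta^2|dh|^2=\int\zeta^2\langle\alpha,dh\rangle+2\int\zeta h\langle\xi,d\zeta\rangle\le C/R,
\]
and therefore
\begin{equation}\label{xitail}
\int_{M\setminus B_R}|\xi|^2\le C/R.
\end{equation}

\emph{Step 2. The error term.} We claim that if $\theta$ is small in terms of $R$, then
\begin{equation}\label{Esmall}
\int|E|u^2\le Q(u)/R
\end{equation}
for all Lipschitz $u$ supported in $B_{2R}$.

Let $H=p_1(x,\cdot)$. By (\ref{gauss}), (\ref{poin}) and the semigroup property, $H$, $\nabla H$ and $\nabla\Delta H$ are bounded, and $H\ge c_R>0$ on $B_{2R}$. Bochner's formula gives
\[
\Delta|\nabla H|^2\ge2|\nabla^2H|^2-C.
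\]
Multiply by $u^2$, integrate by parts against the volume measure, and use the Cauchy--Schwarz inequality. On $B_{2R}$ the two measures are comparable and $|E|\le C_R(1+|\nabla^2H|)$. We obtain $\int|E|^2u^2\le C_RQ(u)$.

The set $D=\{|E|>\theta^{1/4}\}$ has $\nu(D)\le\theta^{1/2}$, and
\[
\int|E|u^2\le\theta^{1/4}\int u^2+\Big(\int|E|^2u^2\Big)^{1/2}\Big(\int_Du^2\Big)^{1/2}.
\]
So (\ref{Esmall}) follows from (\ref{set}).

\emph{Step 3. Integration by parts.} Let $S$ and $A$ be the symmetric and skew parts of $\nabla\xi$. Since $\nabla dh$ is symmetric, $|A|\le|\nabla\alpha|$. From $\Ric=0$ and $\dv\xi=\langle\nabla f,\xi\rangle$ we compute
\[
e^f\dv\big(e^{-f}\nabla_\xi\xi\big)=|S|^2-|A|^2+\nabla^2f(\xi,\xi).
\]
Let $\chi$ be a cut-off with $\chi=1$ on $B_R$, support in $B_{2R}$ and $|\nabla\chi|\le2/R$. Multiply the identity by $\chi^2$, integrate, and apply (\ref{Esmall}) to $u=\chi|\xi|$. This gives
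\[
\int\chi^2\Big(|S|^2+\frac12|\xi|^2\Big)\le\int|\nabla\alpha|^2+\frac CR\Big(1+\int\chi^2|S|^2\Big).
\]
For $R\ge C$ the last integral is absorbed. Adding (\ref{xitail}), we find
\[
\int|\xi|^2\le2\int|\nabla\alpha|^2+C/R.
\]
It remains to take $R$ so large that $C/R\le\eps$.
\end{proof}

\begin{lem}\label{linear}
For every $\delta>0$ there is $C_\delta$ such that every continuous $u$ of polynomial growth satisfies
\begin{equation}\label{lin}
|\ddb P_tu|(x)\le C_\delta\,t^{\delta-1}\big(P_{t+1}(u^2)(x)\big)^{1/2},\qquad x\in M,\quad t\ge2.
\end{equation}
If $\vp_0$ satisfies \eqref{quad} and $\delta<1-\beta/2$, then
\begin{equation}\label{lin2}
\|\ddb P_t\vp_0\|_{C^k}\le C_{k,\delta}\,t^{\beta/2-1+\delta},\qquad t\ge3.
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha(s)=JdP_su$. Since $J$ is parallel and $\Ric=0$, it solves the heat equation for the rough Laplacian. Also $d\alpha(s)$ is a constant multiple of $\ddb P_su$. For $2\le\tau\le1+t/2$ define
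\[
N(\tau)=\inf_{h\in C_c^\infty}\int|\alpha(t+1-\tau)-dh|^2d\nu_\tau.
\]

Given $\tau_2$ and $h\in C_c^\infty$, put, for $\tau\le\tau_2$,
\[
\gamma(\tau)=\alpha(t+1-\tau)-dP_{\tau_2-\tau}h,\qquad I(\tau)=\int|\gamma(\tau)|^2d\nu_\tau.
\]
The form $dP_{\tau_2-\tau}h$ lies in the closure of $dC_c^\infty$ in $L^2(\nu_\tau)$. Hence $N\le I$. Moreover $I'=2\int|\nabla\gamma|^2d\nu_\tau\ge0$. Taking the infimum over $h$, we see that $N$ is nondecreasing.

Fix a small $\eps>0$, and call $\tau$ good if Lemma~\ref{forms} applies. For good $\tau\in[\tau_1,\tau_2]$ that lemma gives
\[
N(\tau_1)\le N(\tau)\le(1+\eps)\,\tau I'(\tau)+\eps I(\tau_2).
\]
Suppose that the good part of $[\tau_1,\tau_2]$ has measure $\eps$ with respect to $d\tau/\tau$. Integrate over it, use $I(\tau_1)\ge N(\tau_1)$, and minimize over $h$. The result is
\[
N(\tau_2)\ge\frac{1+2\eps}{1+\eps+\eps^2}\,N(\tau_1)\ge e^{\eps-3\eps^2}N(\tau_1).
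\]
By (\ref{entropy}), the interval $[2,1+t/2]$ contains at least $\eps^{-1}\log t-C_\eps$ consecutive intervals of this kind. By (\ref{poin}), $N(1+t/2)\le t^{-1}P_{t+1}(u^2)(x)$. Therefore
\begin{equation}\label{N2}
N(2)\le C_\eps\,t^{-2+3\eps}P_{t+1}(u^2)(x).
\end{equation}

Now take $\tau_2=2$ and any $h$. As a function of the forward time $t+1-\tau$, the form $\gamma$ solves the heat equation, so $|\gamma|^2$ is a subsolution. By (\ref{harn}), $|\gamma(\tau)|^2\le CI(2)$ on $B(x,1)$ for $1\le\tau\le3/2$. The interior gradient estimate gives
\[
|d\alpha(t)|^2(x)=|d\gamma(1)|^2(x)\le CI(2).
\]
Minimizing over $h$ and using (\ref{N2}), we obtain (\ref{lin}).

Assume (\ref{quad}). By (\ref{lin}), $\ddb P_s\vp_0\to0$ pointwise as $s\to\infty$. Hence, with $s_j=2^jt$,
\[
\ddb P_t\vp_0=-\sum_{j\ge0}\ddb P_{s_j}\big(P_{s_j}\vp_0-\vp_0\big).
\]
Applying (\ref{lin}) to each term proves (\ref{lin2}) for $k=0$ and $t\ge2$. The general case follows from interior estimates for the heat equation on $(1,1)$-forms.
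\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm(ii)}]
Lemma~\ref{linear}, with Schauder estimates for $\sigma\le2$, gives
\begin{equation}\label{lin3}
\|\ddb P_\sigma q\|\le C_\delta(1+\sigma)^{\delta-1}\|q\|_{C^3},\qquad\sigma>0.
\end{equation}
Also $\|q\|_{C^3}\le C\|\eta\|_{C^3}^2$ as long as (\ref{equiv}) holds and $\|\eta\|_{C^3}$ is bounded. Fix $\delta>0$ so small that $\kappa=1-\beta/2-\delta$ satisfies $\kappa>2\delta$. Note that $\kappa<1$.

\emph{Step 1.} Let $\psi$ be the solution with initial value $P_T\vp_0$, where $T$ is large. We claim that it is global and that
\begin{equation}\label{boot}
\|\ddb\psi(t)\|\le(t+T)^{-\kappa/2}.
\end{equation}
This holds on $[0,1]$ by (\ref{lin2}) and Lemma~\ref{reg}~(ii). While it holds, Lemma~\ref{reg} bounds the nonlinear term of $\psi$ by $C(t+T)^{-\kappa}$ in $C^3$. Then (\ref{duh}), (\ref{lin2}) and (\ref{lin3}) give
\[
\|\ddb\psi(t)\|\le C(t+T)^{-\kappa}+C\int_0^t(1+t-\sigma)^{\delta-1}(\sigma+T)^{-\kappa}d\sigma\le C(t+T)^{\delta-\kappa},
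\]
with $C$ independent of $T$. For large $T$ this improves (\ref{boot}), which proves the claim. By (\ref{duh}) we also get $\|\psi(t)-P_{t+T}\vp_0\|\le Ct^{1-\kappa}$.

\emph{Step 2.} By (\ref{quad}), Lemma~\ref{bounded} applies with $b=1-\kappa$. So $\vp$ is global and satisfies (\ref{equiv}). Moreover, for some $\theta>0$,
\[
\|\vp(t)-P_t\vp_0\|\le Ct^{1-\kappa},\qquad\|\eta(t)\|\le Ct^{-\theta},\qquad t\ge1.
\]

\emph{Step 3.} For $t\ge4$, write
\[
\eta(t)=\ddb P_t\vp_0+\ddb P_{t/2}\big(\vp(t/2)-P_{t/2}\vp_0\big)-\int_{t/2}^t\ddb P_{t-\sigma}q\,d\sigma.
\]
Use (\ref{lin}) and (\ref{lin3}) with $\min(\delta,\theta/2)$ in place of $\delta$. This gives
\[
\|\eta(t)\|\le Ct^{\delta-\kappa}+Ct^{-3\theta/2}.
\]
So $\theta$ may be replaced by $\min(\kappa-\delta,3\theta/2)$. After finitely many repetitions the exponent is $\kappa-\delta=1-\beta/2-2\delta$. Since $\delta$ is arbitrarily small, Lemma~\ref{reg} yields (\ref{rate2}).
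\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use \cite[Theorem~2.1]{CH}. For every $a'\in(0,a)$ outside a discrete set, it gives a K\"ahler metric $\om=\om_0+\ddb u$ with
\[
\om^n=e^F\om_0^n,\qquad |\nabla^ku|=O(r^{2-a'-k})\quad\text{for all }k.
\]
This metric is Ricci-flat, with bounded curvature and Euclidean volume growth. The potential $\vp_0=-u$ satisfies (\ref{data}) and (\ref{tail}) with $\beta=2-a'$. Apply Theorem~\ref{main}~(ii) with $a'$ close to $a$.
\end{proof}

\section{Optimality}

In both settings the nonlinear term decays faster than the solution of the heat equation. It is therefore enough to bound $\ddb P_t\vp_0$ from below.

\begin{proof}[Proof of Theorem~\ref{opt}~{\rm(i)}]
By (\ref{rate2}), $\|q(\sigma)\|_{C^3}\le C_\eps\sigma^{\beta-2+\eps}$ for $\sigma\ge1$, and $q$ is bounded for $\sigma\le1$. So (\ref{duh}), (\ref{lin}) and (\ref{lin3}) give, for small $\eps$,
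\begin{equation}\label{exp2}
\|\eta(t)-\ddb P_t\vp_0\|\le C_\eps t^{-\min(1,\,2-\beta)+\eps}=o(t^{\beta/2-1}).
\end{equation}
Suppose that $\Delta\vp_0\ge cr^{\beta-2}$ outside a compact set; the other sign is treated in the same way. By (\ref{gauss}), for large $t$,
\begin{equation}\label{lowlin}
\Delta P_t\vp_0(o)\ge ct^{-n}\int_{B(o,\sqrt t)}(\Delta\vp_0)_+-Ct^{-n}\ge ct^{\beta/2-1}.
\end{equation}
Together with (\ref{exp2}), this proves (\ref{low}).

To construct an example, let $G$ be the Green function with pole $o$. Then $G$ is comparable to $r^{2-2n}$ and $|\nabla\log G|\le C/r$ \cite{LY,CY}. Let $u$ be smooth and equal to $G^{-\beta/(2n-2)}$ outside a compact set. There
\[
0\le\Delta u=c\,u\,|\nabla\log G|^2\le Cr^{\beta-2},
\]
so $u$ satisfies (\ref{quad}).

By the divergence theorem, $\int_{\{G>s\}}\Delta u=c\,s^{-1-\beta/(2n-2)}$ for almost every small $s$. Hence (\ref{lowlin}) holds for $u$. Put $\vp_0=\eps P_3u$. It satisfies (\ref{quad}), and by (\ref{lin2}) it satisfies (\ref{data}) for small $\eps>0$. Since $P_t\vp_0=\eps P_{t+3}u$, estimate (\ref{exp2}) again gives (\ref{low}).
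\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}~{\rm(ii)}]
We use the Gibbons--Hawking description of the Taub--NUT metric; see \cite{Le}. There is an isometric circle action with one fixed point and smooth quotient map $x=(x_1,x_2,x_3):M\to\R^3$. On invariant functions,
\[
\Delta=U^{-1}\Delta_{\R^3},\qquad U=1+\frac1{2|x|}.
\]
The functions $x_j$ are harmonic and $|\nabla x_j|\le1$, so all their derivatives are bounded. There is an isometry that changes the sign of $x_1$ and preserves $|x|$.

We choose the coordinates so that $J\nabla x_1$ generates the circle action. This Killing field has a zero, so it is not parallel. Hence $\ddb x_1\not\equiv0$.

For $0<\beta\le1$ and small $\eps>0$ let
\[
\vp_0=\eps\,x_1(1+|x|^2)^{(\beta-1)/2}.
\]
It satisfies (\ref{data}) and the inequality in (\ref{hol}).

Let $\beta<1$ first. Let $k(|z|,t)$ be the solution of the heat equation on $\R^5$ with initial value $(1+|z|^2)^{(\beta-1)/2}$. This initial value is superharmonic, so $k_t\le0$. Therefore
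\[
(\partial_t-\Delta)\big(x_1k(|x|,t)\big)=(1-U^{-1})\,x_1k_t\le0\qquad\text{on }\{x_1>0\}.
\]
By symmetry, $P_t\vp_0=0$ on $\{x_1=0\}$. The maximum principle gives $P_t\vp_0\ge\eps x_1k$ on $\{x_1>0\}$.

Put $u^t=t^{(1-\beta)/2}P_t\vp_0$ for $t\ge1$. Since $k\ge ct^{(\beta-1)/2}$ on the unit ball,
\[
u^t\ge c\,\eps x_1\qquad\text{on }\{x_1>0,\ |x|\le1\}.
\]
The norms $\|\nabla u^t\|_{C^j}$ are bounded for every $j$, and $\|\Delta u^t\|\le Ct^{-1/2}$ by (\ref{gauss}). So every sequence $t\to\infty$ has a subsequence along which $u^t$ converges locally smoothly.

The limit descends to a harmonic function on $\R^3$ that grows at most linearly and vanishes on $\{x_1=0\}$. It is therefore $\lambda x_1$ with $\lambda\ge c\eps$. Consequently
\[
\liminf_{t\to\infty}t^{(1-\beta)/2}\|\ddb P_t\vp_0\|>0.
\]
By (\ref{exp1}), $\nabla(\vp-P_t\vp_0)$ is $o(t^{-(1-\beta)/2})$ in the supremum norm. It is $O(t^{-(1-\beta)/2})$ in $C^2$, hence $o(t^{-(1-\beta)/2})$ in $C^1$ by interpolation. The lower bound follows.

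Finally let $\beta=1$, so that $\vp_0=\eps x_1$ is harmonic. By (\ref{time}), $\|\vp(1)-\eps x_1\|\le C\eps^2$. Lemma~\ref{small1} then gives, for $t\ge1$,
\[
\|\vp(t)-\eps x_1\|\le C\eps^2,\qquad \|\vp(t)-\eps x_1\|_{C^4}\le C\eps.
\]
By interpolation, $\|\eta(t)-\eps\,\ddb x_1\|\le C\eps^{3/2}$. At a point where $\ddb x_1\ne0$, the form $\eta(t)$ therefore stays away from zero if $\eps$ is small.
\end{proof}

\section{Comments}

Theorems~\ref{main} and~\ref{opt} determine the exponent in (\ref{rate2}), but we have not removed the factor $t^\eps$. It enters through Lemma~\ref{linear}, and we do not know whether (\ref{lin}) holds with $\delta=0$ on every manifold of Euclidean volume growth.

Conditions (\ref{sub}), (\ref{hol}) and the second half of (\ref{quad}) are uniform in the base point, as is the convergence they yield. We have not decided whether a growth bound on $\vp_0$ alone implies convergence on compact sets.

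The last example of Section~4 rules out convergence to $\om$ itself. It leaves open whether, for potentials of linear or faster growth on collapsed manifolds, the flow converges after pulling back by automorphisms.

\end{document}
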